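\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.75cm]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{parskip}
\allowdisplaybreaks

\newcommand{\inner}[1]{\left\langle{#1}\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\onabla}{\overline{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}


\title[Gibbons--Penrose Inequalities in Anti-de Sitter Spacetimes]{Gibbons--Penrose Inequalities in Anti-de Sitter Spacetimes via Null Focal Geometry}
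\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp Penrose inequalities for collapsing null shells in spacetimes of constant curvature $-1$ and arbitrary dimension $n+2\ge4$. The deficit is computed from the oriented area of a null normal graph, and is a sum of explicit nonnegative terms.

Let the cross-section $N$ of infinity have constant curvature $K\in\{0,\pm1\}$, and let $\Sigma$ be a closed null convex submanifold of codimension two, with area $|N|R^n$ and outgoing null expansion $\theta_\ell$. We show that
\[
\int_\Sigma\theta_\ell\,d\mu\ge n|N|\left(R^{n+1}+KR^{n-1}\right),
\]
with equality only for the coordinate slices. For flat and hyperbolic $N$ there is no restriction on $R$. In anti-de Sitter space itself, where $N=\Sph^n$, we prove the inequality for every $R\ge1$, that is, from the Hawking--Page radius upwards. For $R<1$ we prove it in four dimensions, provided the shell meets conformal infinity in a cut of slope at most $1/\sqrt2$.
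\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Penrose inequality predicts that a spacetime has at least the mass of the static black hole with the same horizon area. Penrose \cite{Penrose} first tested this prediction on a thin shell of matter falling inwards at the speed of light. The region inside the shell is undisturbed, and the density of the shell can be chosen so that a given cross-section $\Sigma$ becomes marginally trapped. The prediction then turns into an inequality between the area and the total null expansion of $\Sigma$, both measured in the undisturbed background.

In Minkowski spacetime $\R^{1,n+1}$ one obtains the Gibbons--Penrose inequality
\begin{equation}\label{eq flat}
\int_\Sigma\theta_\ell\,d\mu\ge n|\Sph^n|^{\frac1n}|\Sigma|^{\frac{n-1}{n}}.
\end{equation}
For $\Sigma$ in a spacelike hyperplane this is Minkowski's inequality for convex bodies \cite{Gibbons97}. Further cases were treated by Tod \cite{Tod}, Mars and Soria \cite{MarsSoria}, and Brendle and Wang \cite{BrendleWang}. Very recently Wan and Wang \cite{WanWang} proved \eqref{eq flat} in general.

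Here we study the same problem with a negative cosmological constant, where the expected bound contains a second power of the area and the horizon need not be a sphere \cite{Gibbons99,ChruscielSimon}. Let $n\ge2$ and $K\in\{0,\pm1\}$. Let $(N^n,g_N)$ be a closed, connected, oriented manifold of constant curvature $K$, with $N=\Sph^n$ if $K=1$. We denote by $\mathcal M_K$ the spacetime with metric
\[
-V^2dt^2+V^{-2}dr^2+r^2g_N,\qquad V^2=r^2+K,
\]
where $t\in\R$, $r>0$ and $V>0$. It has constant curvature $-1$. When $K=1$ we add the axis $r=0$, so that $\mathcal M_1$ is simply connected anti-de Sitter space. We write $\xi=\partial_t$, which is future-directed, and $\Pi$ for the projection onto $N$.

\begin{definition}[Null convexity]\label{def null convex}
Let $\Sigma^n$ be a smooth, closed, connected, spacelike immersed submanifold of $\mathcal M_K$ with a past-directed null normal field $k$. We call $\Sigma$ null convex if the null Weingarten map $Wv:=(D_vk)^\top$ is positive semidefinite. If $K\le0$, we also require that $\Pi|_\Sigma$ has degree $\pm1$ and that $r\,dr(k)>\sqrt{-K}\inner{\xi,k}$.
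\end{definition}

The condition $W\ge0$ says that the geodesics tangent to $k$, which generate the shell, have no focal points in the past of $\Sigma$. The other two conditions say that the shell goes once around $N$ and arrives transversally from conformal infinity. When $K=1$ these two properties are automatic.

Let $\ell$ be the future-directed null normal with $\inner{\ell,k}=2\inner{\xi,k}$, and put
\[
\E(\Sigma):=\int_\Sigma\theta_\ell\,d\mu,\qquad \theta_\ell:=\Div_\Sigma\ell .
\]
In Penrose's construction the energy of the shell is $\E(\Sigma)/16\pi$. We make no assumption on the sign of $\theta_\ell$. By a \emph{coordinate slice} of radius $R$ we mean a submanifold $\{t=t_0,\ r=R\}$. Our main result is the following.

\begin{theorem}[Gibbons--Penrose inequality in $\mathcal M_K$]\label{thm main}
Let $\Sigma$ be null convex in $\mathcal M_K$, and define $R$ by $|\Sigma|=|N|R^n$. If $K=1$, assume that $R\ge1$. Then
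\begin{equation}\label{eq main}
\E(\Sigma)\ge n|N|\left(R^{n+1}+KR^{n-1}\right).
\end{equation}
Equality holds precisely when $\Sigma$ is a coordinate slice.
\end{theorem}

This settles the shell inequality in all dimensions for flat and hyperbolic horizons, and for spherical horizons of radius at least the curvature radius of the background.

The closest earlier results are as follows. If $\Sigma$ lies in a static slice $\{t=t_0\}$, then $\E(\Sigma)=\int_\Sigma VH\,d\mu$. For star-shaped mean-convex hypersurfaces of such a slice, \eqref{eq main} was proved by de Lima and Gir\~ao \cite{deLimaGirao} for $K=1$ and all $R$, and by Ge, Wang, Wu and Xia \cite{GWWX} for $K\le0$. Both proofs build on \cite{BHW} and use inverse mean curvature flow inside the slice, so they do not apply to a general $\Sigma$. Bengtsson and Jakobsson \cite{BJ} proved the analogous shell inequality for curves in three-dimensional anti-de Sitter space. A Penrose inequality for three-dimensional spacelike initial data with a spherical anti-de Sitter end is announced in the preprint \cite{OpenAI}. Its dimension and topology correspond to $n=2$, $K=1$, and we do not use it.

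Theorem \ref{thm main} follows from a family of inequalities which are affine in the area. We call $R$ \emph{admissible} if $R\ge1$ when $K=1$, $R>0$ when $K=0$, and $R>1$ when $K=-1$. For such $R$ we set
\begin{equation}\label{eq alpha beta}
\alpha:=(n+1)R+\frac{(n-1)K}{R}>0,\qquad \beta:=R^{n-1}(R^2-K)\ge0 .
\end{equation}

\begin{theorem}[Free energy inequality]\label{thm free}
For every null convex $\Sigma$ in $\mathcal M_K$, of any area, and every admissible $R$,
\begin{equation}\label{eq free}
\E(\Sigma)-\alpha|\Sigma|\ge-\beta|N| .
\end{equation}
Equality holds precisely when $\Sigma$ is a coordinate slice of radius $R$. In particular, $\E(\Sigma)\ge2n|\Sigma|$ for every null convex $\Sigma$ in anti-de Sitter space.
\end{theorem}

The static black hole of radius $R$ has temperature $\alpha/4\pi$ and free energy $-\beta|N|/16\pi$. Thus \eqref{eq free} says that no shell has smaller free energy at that temperature. For $K=1$ the threshold $R=1$ is the Hawking--Page radius \cite{HawkingPage}.

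Our method resembles one of Kwong, Parkins and Wheeler \cite{KPW}. They express the deficit of the Heintze--Karcher inequality in a space form through the oriented volume of a normal graph. That volume is computed from the Jacobian of the normal exponential map, whose sign is known up to the first focal point, and is compared with the volume-to-area ratio of geodesic balls. We use graphs along the \emph{null} normal geodesics, and the oriented area of their projections to $N$. The volume-to-area ratio enters through the weight $f$ in a Minkowski-type formula. Where $f>0$, this formula bounds the area pointwise. Where $f\le0$, we slide $\Sigma$ away from its focal set until $f$ vanishes. The outcome is an exact identity for the deficit, Theorem \ref{thm deficit}. The two-form $r\,dr\wedge dt$ underlying our formula was used for spacetime Minkowski formulae by Wang, Wang and Zhang \cite{WWZ}, and the device of moving a surface along its null generators goes back to Ludvigsen and Vickers \cite{LV}.

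Finally we consider $K=1$ and $R<1$, where no inequality affine in the area can be sharp (Remark \ref{rem threshold}). If $W>0$, the shell meets conformal infinity $\R\times\Sph^n$ in the graph of a smooth function $\tau$ with $|\onabla\tau|<1$. Here and below, $\onabla$ and $d\sigma$ refer to the round sphere.

\begin{theorem}[Small radii in four dimensions]\label{thm small}
Let $n=2$ and $K=1$. Let $\Sigma$ be null convex with $W>0$ and $|\onabla\tau|\le1/\sqrt2$, and write $|\Sigma|=4\pi R^2$. Then
\[
\E(\Sigma)\ge8\pi\left(R+R^3\right),
\]
whatever the value of $R$. Equality holds precisely when $\Sigma$ is a coordinate slice.
\end{theorem}

The proof parametrises $\Sigma$ by its Gauss map, as is done in the flat case in \cite{MarsSoria}, and uses a nonlinear variant of the Bochner argument for support functions in \cite{KPW}. Outside the scope of Theorem \ref{thm small} we do not prove \eqref{eq main} for $K=1$ and $R<1$. In that range Theorem \ref{thm free} gives it only up to the factor $2R/(1+R^2)$.

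Section \ref{sec graphs} contains the structure equations and the oriented area formula. Theorems \ref{thm main} and \ref{thm free} are proved in Section \ref{sec deficit}, and Theorem \ref{thm small} in Section \ref{sec small}. The appendix treats the volume-to-area ratio and the inequality on $\Sph^2$ needed in Section \ref{sec small}.

\section{Null normal graphs and oriented area in anti-de Sitter spacetimes}\label{sec graphs}

\subsection{Structure equations}

Let $Y:=rV^2\partial_r$ be the gradient of $V^2/2$. Then
\[
\inner{\xi,\xi}=-V^2,\qquad \inner{Y,Y}=r^2V^2,\qquad \inner{\xi,Y}=0 .
\]
Since $\xi$ is a Killing field, $\Omega:=D\xi$ is skew-symmetric. It satisfies
\begin{equation}\label{eq Omega}
\Omega v=V^{-2}\bigl(\inner{Y,v}\xi-\inner{\xi,v}Y\bigr),\qquad
(D_v\Omega)w=\inner{v,w}\xi-\inner{\xi,w}v .
\end{equation}
The first identity comes from differentiating $\xi^\flat=-V^2dt$. The second holds for every Killing field in constant curvature $-1$. All these objects are smooth across the axis when $K=1$.

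Along $\Sigma$ we put
\[
a:=\inner{\xi,k}>0,\qquad s:=\inner{Y,k}=r\,dr(k).
\]
If $K\le0$, then $s>\sqrt{-K}\,a$ by assumption. Hence $s^2+Ka^2>0$ in all cases, and from now on we scale $k$ so that
\begin{equation}\label{eq normalisation}
s^2+Ka^2=V^2 .
\end{equation}
We define
\[
\eta:=\frac{aY^\top-s\xi^\top}{V^2},\qquad
\lambda:=\frac{sY^\top+Ka\xi^\top}{V^2},\qquad
b:=|\eta|,\qquad \theta:=\tr W,\qquad P:=\theta I-W .
\]
Note that $P\ge0$ whenever $W\ge0$. By \eqref{eq normalisation},
\begin{equation}\label{eq xi Y}
\xi^\top=a\lambda-s\eta,\qquad Y^\top=s\lambda+Ka\eta .
\end{equation}
The next lemma is local, and does not use the sign of $W$.

\begin{lemma}\label{lem structure}
We have $a^2=1+b^2$ and $r^2=s^2+Kb^2$. Moreover,
\begin{equation}\label{eq structure}
\nabla a=\eta-sW\eta,\qquad \nabla s=\lambda+KaW\eta,\qquad
\Div\eta=a(n-s\theta)+\inner{P\lambda,\eta}.
\end{equation}
For an orientation of $\Sigma$ determined by $k$ and the orientation of $\mathcal M_K$, at points with $r>0$ we have
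\begin{equation}\label{eq J}
\Pi^*d\mathrm{vol}_N=J\,d\mu,\qquad J:=\frac{as-\inner{\lambda,\eta}}{r^{n+1}} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq Omega}, $\inner{\eta,v}=\inner{\Omega v,k}$ for $v\in T\Sigma$. As $\Omega k\perp k$, it follows that $\Omega k=-\eta+ck$ for some function $c$. Therefore
\[
b^2=\inner{\Omega k,\Omega k}=V^{-2}(r^2a^2-s^2)=a^2-1,
\]
and $r^2=s^2+Kb^2$ follows from \eqref{eq normalisation}. Since $\Omega\xi=Y$, we have $\inner{\Omega k,\xi}=-s$. Together with \eqref{eq xi Y} this gives
\[
c=\inner{\lambda,\eta}-as .
\]

Let $v\perp k$. Differentiating $Y=\Omega\xi$ and using \eqref{eq Omega},
\begin{equation}\label{eq DY}
\inner{D_vY,k}=a\inner{\xi,v}-\inner{\Omega v,\Omega k}=V^{-2}\bigl(s\inner{Y,v}+Ka\inner{\xi,v}\bigr).
\end{equation}
For $v\in T\Sigma$ write $D_vk=Wv+\inner{\zeta,v}k$. Then
\[
\nabla a=\eta+W\xi^\top+a\zeta,\qquad \nabla s=\lambda+WY^\top+s\zeta .
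\]
Differentiating \eqref{eq normalisation} now yields
\[
Y^\top=s\nabla s+Ka\nabla a=Y^\top+V^2(W\lambda+\zeta).
\]
Hence $\zeta=-W\lambda$, and the first two formulae in \eqref{eq structure} follow from \eqref{eq xi Y}.

Let $e_i$ be an orthonormal frame of $T\Sigma$, and let $\vec H$ be the mean curvature vector, so that $\langle\vec H,k\rangle=-\theta$. Then
\[
\Div\eta=\sum_i\inner{(D_{e_i}\Omega)e_i,k}+\langle\Omega\vec H,k\rangle+\sum_i\inner{\Omega e_i,We_i}+\inner{\zeta,\eta}.
\]
The four terms equal $na$, $c\theta$, $0$ and $-\inner{W\lambda,\eta}$ respectively. This proves the third formula.

Finally, the two-form $\inner{\Omega\,\cdot,\cdot}$ is $r\,dt\wedge dr$, so its Hodge dual is $\pm r^{n+1}\Pi^*d\mathrm{vol}_N$. Let $k'$ be the null normal with $\inner{k,k'}=1$, and choose the frame so that $(k,k',e_1,\dots,e_n)$ is positively oriented. Up to a universal sign, the value of the Hodge dual on $(e_1,\dots,e_n)$ is $\inner{\Omega k,k'}=c$. This gives \eqref{eq J}.
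\end{proof}

The normal part of $\xi$ is $\frac12\ell-\frac1{2a}(V^2+|\xi^\top|^2)k$, and $\Div_\Sigma\xi=0$. Integrating over $\Sigma$ gives the known identity (cf.\ \cite{Gibbons97,MarsSoria})
\begin{equation}\label{eq energy}
\E(\Sigma)=\int_\Sigma\frac{\theta}{a}\left(V^2+|\xi^\top|^2\right)d\mu .
\end{equation}
On a closed $\Sigma$ the map $W$ cannot vanish identically, since otherwise $\Div\eta=na>0$. In particular, $\E(\Sigma)>0$ when $\Sigma$ is null convex.

\subsection{The Gauss map in the spherical case}\label{sec gauss}

Let $K=1$. Then $\mathcal M_1$ is the universal cover of the quadric $\{|x|^2-|w|^2=-1\}$ in $\mathbb C\times\R^{n+1}$, with $w=Ve^{it}$, $r=|x|$ and $\xi=(iw,0)$. With the normalisation \eqref{eq normalisation}, the null normal and the position vector take the form
\[
k=(e^{i\tau},z),\qquad (w,x)=\bigl(e^{i\tau}(s+ia),\ sz+p\bigr),
\]
where $\tau=t-\arccot(s/a)$, $z\in\Sph^n$, $p\perp z$ and $|p|=b$. The generator $(w,x)+uk$ tends to the point $(\tau,z)$ of conformal infinity as $u\to\infty$. We call $z:\Sigma\to\Sph^n$ the Gauss map.

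A tangent vector $v$ is orthogonal to $k$ and satisfies $\inner{\Omega v,k}=\inner{\eta,v}$. Hence, modulo $k$, it equals $(ie^{i\tau}\inner{\eta,v},\iota v)$ for a unique $\iota v\in z^\perp$. Computing its length and its product with the position vector gives
\begin{equation}\label{eq iota}
\iota^*\iota=G:=I+\eta\otimes\eta,\qquad p\cdot\iota v=a\inner{\eta,v}.
\end{equation}
Differentiating $k$ and $x=sz+p$, we obtain
\begin{equation}\label{eq dz}
dz=\iota W,\qquad d\tau=a^{-1}p\cdot dz,\qquad (dp)^{z^\perp}=\iota(I-sW),
\end{equation}
where the superscript denotes orthogonal projection.

\begin{lemma}\label{lem degree}
If $\Sigma$ is null convex in $\mathcal M_1$, then its Gauss map has degree $\pm1$.
\end{lemma}

\begin{proof}
Choose a constant $L$ so large that $S:=(\tau+L)G-(s/a)I$ is positive definite on $\Sigma$, and consider
\[
y:=(\tau+L)z+a^{-1}p:\Sigma\to\R^{n+1}.
\]
By \eqref{eq structure}, \eqref{eq iota} and \eqref{eq dz},
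\[
z\cdot dy=0,\qquad dy(v)\cdot\iota v'=\inner{(a^{-1}I+SW)v,v'} .
\]
The eigenvalues of $SW$ are nonnegative, so $y$ is an immersion with unit normal $z$. Its second fundamental form is
\[
dy(v)\cdot dz(v)=a^{-1}\inner{Wv,v}+\inner{SWv,Wv}\ge0 .
\]
For $n\ge2$, a closed connected hypersurface immersed in $\R^{n+1}$ with nonnegative sectional curvature is embedded as the boundary of a convex body \cite{Sacksteder}. Its Gauss map therefore has degree $\pm1$.
\end{proof}

\subsection{Oriented area of null normal graphs}

We return to general $K$, and extend $k$ as the velocity field of the generators $u\mapsto\exp(uk)$. Along a generator $a$ is constant, the derivative of $V^2$ is $2s$, and by \eqref{eq DY} the derivative of $s$ is $(s^2+Ka^2)/V^2$. Hence \eqref{eq normalisation} is preserved, and at parameter $u$ the quantities $a$, $s$, $r^2$ become
\begin{equation}\label{eq evolution}
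a,\qquad s+u,\qquad r^2+2su+u^2 .
\end{equation}
In particular, the generators exist in $\mathcal M_K$ for all $u\ge0$.

For a function $u$ on $\Sigma$, the \emph{null normal graph} of $u$ is the map $X_u:=\exp(uk)$. A subscript $u$ marks quantities computed on this graph. In constant curvature, Jacobi fields orthogonal to a null geodesic are affine in a parallel frame. Thus $dX_u=I+uW$ modulo $k$. As long as $I+uW>0$, the graph is spacelike with null normal $k$, it induces the same orientation on $\Sigma$, and
\begin{equation}\label{eq steiner}
d\mu_u=\det(I+uW)\,d\mu,\qquad W_u=W(I+uW)^{-1}.
\end{equation}
If $u$ is only Lipschitz, then $J_u$ is defined wherever $u$ is differentiable.

\begin{proposition}[Oriented area formula]\label{prop area}
Let $\Sigma$ be null convex and let $u\ge0$ be Lipschitz. If $K=1$, assume that no generator meets the axis at or beyond the graph of $u$. Then
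\[
\mathcal A[u]:=\int_\Sigma J_u\,d\mu_u=\pm|N| .
\]
\end{proposition}

\begin{proof}
By \eqref{eq J}, $\mathcal A[u]/|N|$ is the degree of the Lipschitz map $\Pi\circ X_u$. If $K\le0$, this map is homotopic to $\Pi|_\Sigma$. If $K=1$, the maps $\Pi\circ X_{u+v}$, for constants $v\ge0$, are well defined and converge uniformly to $z$ as $v\to\infty$. So Lemma \ref{lem degree} applies.
\end{proof}

\section{The Gibbons--Penrose inequality and its deficit}\label{sec deficit}

\subsection{A Minkowski-type formula}

For $x>-1$ let
\begin{equation}\label{eq phi}
\varphi(x):=\int_0^\infty(1+2xv+v^2)^{-\frac{n+1}{2}}\,dv .
\end{equation}
Its properties, and its relation to the volume-to-area ratio of geodesic balls, are recorded in Lemma \ref{lem phi}. We regard $b^2=a^2-1$ and $r^2=s^2+Kb^2$ as functions of $(s,a)$. Given constants $\alpha>0$ and $\beta\ge0$, define
\begin{equation}\label{eq f}
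f(s,a):=\alpha\varphi(a)-\beta\int_s^\infty(v^2+Kb^2)^{-\frac{n+1}{2}}\,dv=\alpha\varphi(a)-\beta r^{-n}\varphi(s/r)
\end{equation}
and
\begin{equation}\label{eq Gamma}
\Gamma(s,a):=\alpha s-(n-1)asf-\beta ar^{1-n}.
\end{equation}
If $\beta=0$, all terms containing $\beta$ are omitted. If $\beta>0$ and $K=1$, we set $f=-\infty$ on the ray $\{a=1,\ s\le0\}$. Then $f$ is continuous with values in $[-\infty,\infty)$, and smooth where it is finite.

Let $e$ be a unit tangent vector with $\eta=be$, chosen arbitrarily where $\eta=0$. We abbreviate $W_{ee}=\inner{We,e}$ and $P_{ee}=\inner{Pe,e}$, so that $\theta=W_{ee}+P_{ee}$.

\begin{proposition}\label{prop minkowski}
Wherever $f$ is finite,
\begin{equation}\label{eq minkowski}
\Div(f\eta)+\beta J=\alpha+\frac fa\left(\langle P\xi^\top,\eta\rangle-sP_{ee}\right)-\Gamma W_{ee}.
\end{equation}
\end{proposition}

\begin{proof}
The partial derivatives of $f$ satisfy
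\begin{equation}\label{eq f pde}
f_s=\beta r^{-n-1},\qquad naf+b^2f_a=\alpha-\beta as\,r^{-n-1}.
\end{equation}
The first equation is clear. The second follows from Lemma \ref{lem phi}(1) and
\[
\int_s^\infty(nv^2-Kb^2)(v^2+Kb^2)^{-\frac{n+3}{2}}\,dv=\Bigl[-v(v^2+Kb^2)^{-\frac{n+1}{2}}\Bigr]_s^\infty=sr^{-n-1}.
\]
From \eqref{eq f pde} we also get
\begin{equation}\label{eq Gamma 2}
\Gamma=asf+b^2(sf_a-Kaf_s).
\end{equation}
By \eqref{eq structure},
\[
\Div(f\eta)=naf+b^2f_a+f_s\inner{\lambda,\eta}+f\bigl(\inner{P\lambda,\eta}-as\theta\bigr)-b^2(sf_a-Kaf_s)W_{ee}.
\]
By \eqref{eq f pde} and \eqref{eq J}, the first three terms add up to $\alpha-\beta J$. Since $a\lambda=\xi^\top+s\eta$,
\[
\inner{P\lambda,\eta}-as\theta=\frac1a\left(\langle P\xi^\top,\eta\rangle-sP_{ee}\right)-asW_{ee}.
\]
Substituting this and using \eqref{eq Gamma 2} proves the formula.
\end{proof}

The choice of $f$ is dictated by the term $\inner{\lambda,\eta}$ in $J$. Where $W=0$, the integrand of \eqref{eq energy} gives no control of $\lambda$, so this term has to cancel exactly.

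\subsection{Pointwise estimates}

For the rest of this section $R$ is admissible and $\alpha,\beta$ are given by \eqref{eq alpha beta}. The variables range over $a\ge1$, with $s>\sqrt{-K}\,a$ if $K\le0$.

\begin{lemma}\label{lem tangent}
For all $\rho>0$ we have $n\left(\rho+K\rho^{-1}\right)+\beta\rho^{-n}\ge\alpha$, with equality only for $\rho=R$.
\end{lemma}

\begin{proof}
The two sides agree at $\rho=R$. The derivative of the left-hand side is $n\rho^{-n-1}\bigl(\rho^{n-1}(\rho^2-K)-\beta\bigr)$, which has the sign of $\rho-R$.
\end{proof}

\begin{lemma}\label{lem zero}
Suppose that $f$ is finite. If $s\le0$ or $f=0$, then $\Gamma\le0$.
\end{lemma}

\begin{proof}
By \eqref{eq f} and \eqref{eq Gamma},
\begin{equation}\label{eq Gamma 3}
\Gamma=\alpha s\bigl(1-(n-1)a\varphi(a)\bigr)-\beta ar^{1-n}\Bigl(1-(n-1)\frac sr\,\varphi\Bigl(\frac sr\Bigr)\Bigr).
\end{equation}
Both brackets are positive by Lemma \ref{lem phi}(2), which settles the case $s\le0$. If $s>0$ and $f=0$, then $\alpha=\beta r^{-n}\varphi(s/r)/\varphi(a)$, and so
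\[
\Gamma=\frac{\beta r^{1-n}}{\varphi(a)}\Bigl(\frac sr\,\varphi\Bigl(\frac sr\Bigr)-a\varphi(a)\Bigr).
\]
Now $a^2r^2-s^2=b^2V^2\ge0$, so $s/r\le a$, and Lemma \ref{lem phi}(2) applies again.
\end{proof}

\begin{lemma}\label{lem key}
If $f>0$, then
\begin{equation}\label{eq key}
V^2-sf-\tfrac14b^2f^2\ge0\qquad\text{and}\qquad V^2-a\Gamma\ge0 .
\end{equation}
Both inequalities are strict unless $a=1$ and $s=R$.
\end{lemma}

\begin{proof}
Suppose first that $a=1$. Then $\Gamma=sf$ by \eqref{eq Gamma 2}, so both expressions equal $V^2-sf$. This is positive if $s\le0$. If $s>0$, then $s=r$ and $nf=\alpha-\beta r^{-n}$, so the claim is Lemma \ref{lem tangent}.

Now let $a>1$. Put $F:=bf$ and
\[
F_*:=\frac{2(ar-s)}{b}=\frac{2bV^2}{ar+s}.
\]
The polynomial $x^2/4+sx/b-V^2$ has the positive root $F_*$ and one negative root. Hence it is enough to show that $F<F_*$ and $a\Gamma<V^2$. We prove these two inequalities without using the sign of $f$.

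For $s>0$ we fix $r$ and move along the curve
\[
a=\cosh\delta,\qquad b=\sinh\delta,\qquad s=\sqrt{r^2-Kb^2},
\]
starting from $\delta=0$. A prime denotes the derivative in $\delta$. Set $y:=ar/s$. Then
\[
s'=-\frac{Kab}{s},\qquad y^2-1=\frac{b^2V^2}{s^2},\qquad ab\,y'=y^3-y .
\]
Thus $y>1$ for $\delta>0$. If $K=-1$, we also have $y<r$, because $s>a$. By \eqref{eq Gamma 2} we have $F'=\Gamma/s$, and so \eqref{eq Gamma} reads
\begin{equation}\label{eq ode 1}
F'+(n-1)\frac abF=\alpha-\beta r^{-n}y .
\end{equation}

\emph{The first inequality.} We have $F_*'=2r+2Ky/r-(a/b)F_*$ and $(a/b)F_*=2V^2y/(r(1+y))$. With \eqref{eq ode 1}, this gives
\[
\bigl(b^{n-1}(F_*-F)\bigr)'=b^{n-1}\bigl(L_1(y)-\alpha\bigr),
\]
where
\[
L_1(y):=2r+\Bigl(\frac{2K}{r}+\beta r^{-n}\Bigr)y+(n-2)\frac{V^2}{r}\cdot\frac{2y}{1+y}.
\]
By Lemma \ref{lem tangent}, $L_1(1)\ge\alpha$. If $K\ge0$, then $L_1$ is strictly increasing. If $K=-1$, then $L_1$ is concave and $\beta\ge2R^n$, so the AM--GM inequality gives
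\[
L_1(r)=2(n-1)(r-1)+\beta r^{1-n}\ge2nR-2(n-1)=\alpha+(n-1)\frac{(R-1)^2}{R}>\alpha .
\]
In either case $L_1(y)>\alpha$ for $\delta>0$. Thus $b^{n-1}(F_*-F)$ increases strictly from the value $0$. This proves $F<F_*$ for $s>0$, and also at the endpoint $s=0$ when $K=1$. For $K=1$, $s\le0$ and fixed $a$, the function $F$ is nondecreasing in $s$ while $F_*$ is decreasing. So $F<F_*$ for $s<0$ as well.

\emph{The second inequality.} By Lemma \ref{lem zero} we may assume that $s>0$. We must show that $F'<Q:=V^2/(as)$. Differentiating \eqref{eq ode 1}, and using it again to eliminate $F$, we find
\[
ab\,F''+\bigl((n-1)a^2+1\bigr)F'=\alpha-\beta r^{-n}y^3 .
\]
On the other hand, $ab\,Q'=(y^2-a^2-b^2)Q$, $a^2Q=V^2y/r$ and $Q=r/y+Ky/r$. Hence
\[
ab\,Q'+\bigl((n-1)a^2+1\bigr)Q=r\Bigl((n-2)y+\frac2y\Bigr)+\frac Kr\bigl((n-1)y+y^3\bigr)=:L_2(y).
\]
It follows that
\[
\Bigl(\frac{b^n}{a}(Q-F')\Bigr)'=\frac{b^{n-1}}{a^2}\bigl(L_2(y)+\beta r^{-n}y^3-\alpha\bigr),
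\]
and it suffices to show that the last bracket is positive for $\delta>0$. Lemma \ref{lem tangent} with $\rho=ry^{-3/n}$ bounds this bracket from below by $rm_1+Km_2/r$, where
\[
m_1:=(n-2)y+2y^{-1}-ny^{-\frac3n},\qquad m_2:=(n-1)y+y^3-ny^{\frac3n}.
\]
For $y>1$ both $m_1$ and $m_2$ are positive, by the AM--GM inequality. This finishes the proof when $K\ge0$.

Let $K=-1$ and $n\ge3$. Since $r>y$, it is enough to check that $y^2m_1\ge m_2$. With $\epsilon:=1-\frac3n\in[0,1)$,
\[
y^2m_1-m_2=ny\bigl(\epsilon(y^2-1)-(y^\epsilon-y^{-\epsilon})\bigr).
\]
This is nonnegative, because the convexity of $\sinh$ on $[0,\infty)$ gives $y^\epsilon-y^{-\epsilon}\le\epsilon(y-y^{-1})$.

It remains to treat $K=-1$ and $n=2$, which we do directly. Put
\[
x:=\frac sa>1,\qquad m:=\frac{r+s}{1+a}>1,\qquad g(x):=x-\frac1x=2\sinh(\log x).
\]
We use \eqref{eq Gamma 3} and Lemma \ref{lem phi}(3), then Lemma \ref{lem tangent} with $\rho=\sqrt{xm}$, and then the convexity of $\sinh$, to obtain
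\[
\Gamma=\frac{s}{1+a}\Bigl(\alpha-\frac{\beta}{xm}\Bigr)\le\frac{2s}{1+a}\,g(\sqrt{xm})\le\frac{s}{1+a}\bigl(g(x)+g(m)\bigr).
\]
From $r^2=1+a^2(x^2-1)$ we get $r-1\le a^2(x-1)$, and hence $m-1\le a(x-1)$. As $g$ is increasing and strictly concave with $g(1)=0$, it follows that $g(m)<ag(x)$. Therefore $\Gamma<sg(x)=V^2/a$.
\end{proof}

\subsection{Main results}

Let $\Sigma$ be null convex, and split it as
\[
\Sigma_+:=\{f>0\},\qquad \Sigma_-:=\{f\le0\}.
\]
If $\beta=0$, then $\Sigma_-$ is empty and we put $u=0$. Suppose that $\beta>0$. For fixed $a$, the function $f$ has $f_s>0$ where it is finite, and tends to $\alpha\varphi(a)>0$ as $s\to\infty$. So at each point of $\Sigma_-$ there is a unique $s_0(a)\ge s$ with $f(s_0(a),a)=0$. By the implicit function theorem, $s_0(a)$ is defined and smooth on a neighbourhood of $\Sigma_-$. We put
\[
u:=s_0(a)-s\quad\text{on }\Sigma_-,\qquad u:=0\quad\text{on }\Sigma_+ .
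\]
Near $\Sigma_-$ we have $u=\max\{s_0(a)-s,0\}$, so $u$ is Lipschitz. By \eqref{eq evolution}, $f\ge0$ at and beyond the graph of $u$. On the axis $f=-\infty$, so Proposition \ref{prop area} applies to $u$.

\begin{theorem}[Deficit identity]\label{thm deficit}
With the notation above,
\begin{equation}\label{eq deficit}
\begin{aligned}
\E(\Sigma)-\alpha|\Sigma|+\beta\mathcal A[u]
={}&\int_{\Sigma_+}\mathcal R\,d\mu+\int_{\Sigma_-}\frac\theta a\left(V^2+|\xi^\top|^2\right)d\mu\\
&+\alpha\int_{\Sigma_-}\bigl(\det(I+uW)-1\bigr)\,d\mu+\int_{\Sigma_-}(-\Gamma W_{ee})_u\,d\mu_u,
\end{aligned}
\end{equation}
where
\[
a\mathcal R:=(V^2-a\Gamma)W_{ee}+\left(V^2-sf-\tfrac14b^2f^2\right)P_{ee}
+\inner{P\bigl(\xi^\top+\tfrac f2\eta\bigr),\xi^\top+\tfrac f2\eta}+\langle W\xi^\top,\xi^\top\rangle .
\]
All four integrands on the right of \eqref{eq deficit} are nonnegative.
\end{theorem}

\begin{proof}
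Write $\theta V^2=V^2(W_{ee}+P_{ee})$ and $\theta|\xi^\top|^2=\langle P\xi^\top,\xi^\top\rangle+\langle W\xi^\top,\xi^\top\rangle$. Adding \eqref{eq minkowski} and completing the square, we get
\[
\frac\theta a\left(V^2+|\xi^\top|^2\right)+\Div(f\eta)+\beta J-\alpha=\mathcal R\qquad\text{on }\Sigma_+ .
\]
The vector field $\max\{f,0\}\eta$ is Lipschitz on $\Sigma$, and its divergence vanishes almost everywhere on $\Sigma_-$. Hence $\int_{\Sigma_+}\Div(f\eta)\,d\mu=0$, and
\begin{equation}\label{eq plus}
\int_{\Sigma_+}\frac\theta a\left(V^2+|\xi^\top|^2\right)d\mu-\alpha|\Sigma_+|+\beta\int_{\Sigma_+}J_u\,d\mu_u=\int_{\Sigma_+}\mathcal R\,d\mu .
\end{equation}

Next consider the graph of the smooth function $s_0(a)-s$. It is spacelike over a neighbourhood of $\Sigma_-$, and $f$ vanishes identically on it. So \eqref{eq minkowski}, applied to this graph, reads $\beta J=\alpha-\Gamma W_{ee}$. At almost every point of $\Sigma_-$ the functions $u$ and $s_0(a)-s$ have the same value and the same differential. Using \eqref{eq steiner}, we conclude that
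\begin{equation}\label{eq minus}
\beta\int_{\Sigma_-}J_u\,d\mu_u=\alpha\int_{\Sigma_-}\det(I+uW)\,d\mu+\int_{\Sigma_-}(-\Gamma W_{ee})_u\,d\mu_u .
\end{equation}
Adding \eqref{eq plus} and \eqref{eq minus}, and recalling \eqref{eq energy}, gives \eqref{eq deficit}.

The first integrand is nonnegative by Lemma \ref{lem key}. The second and third are nonnegative because $W\ge0$ and $u\ge0$. For the fourth, $W_u\ge0$ by \eqref{eq steiner} and $\Gamma_u\le0$ by Lemma \ref{lem zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm free}]
Since $\beta\ge0$, Proposition \ref{prop area} and Theorem \ref{thm deficit} give \eqref{eq free}. On a coordinate slice of radius $R$ we have $a=1$, $\xi^\top=0$ and $\theta=n/R$. Thus $\E=n|N|R^{n-1}(R^2+K)$, and equality holds.

Conversely, suppose that equality holds, so that all four integrals in \eqref{eq deficit} vanish. The open set $O:=\{\theta>0\}$ is nonempty, as noted after \eqref{eq energy}. The second integral shows that $O\cap\Sigma_-$ has measure zero. The first integral and Lemma \ref{lem key} show that $a=1$ and $s=R$ on $O\cap\Sigma_+$, and hence, by continuity, on $O$.

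Therefore $\eta=0$ on $O$, and the last formula in \eqref{eq structure} gives $\theta=n/R$ there. So $O$ is also closed, and $O=\Sigma$. Now $r=R$, and $\xi^\top=\lambda=\nabla s=0$, so $t$ is constant. Thus $\Sigma$ covers a coordinate slice. The covering has one sheet, by the degree assumption if $K\le0$ and because $\Sph^n$ is simply connected if $K=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
If $K=-1$ and $R\le1$, the right-hand side of \eqref{eq main} is nonpositive, while $\E(\Sigma)>0$. In every other case $R$ is admissible. Since $\alpha R^n-\beta=n(R^{n+1}+KR^{n-1})$, the inequality and its equality case follow from Theorem \ref{thm free}.
\end{proof}

\begin{remark}\label{rem threshold}
Let $K=1$. Coordinate slices satisfy $\E=n(R+R^{-1})|\Sigma|$. For $R<1$, the point $(|\Sigma|,\E)$ therefore lies strictly above the chord joining the points with $R=0$ and $R=1$. Consequently no lower bound for $\E$ which is affine in the area can be attained by such a slice. Theorem \ref{thm free} determines the best lower bound which is a convex function of the area: it is $2n|\Sigma|$ for $R\le1$, and the right-hand side of \eqref{eq main} for $R\ge1$.
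\end{remark}

\section{Small radii in four-dimensional anti-de Sitter space}\label{sec small}

Throughout this section $n=2$, $K=1$ and $W>0$. By \eqref{eq dz} the Gauss map is a local diffeomorphism, and hence a diffeomorphism onto $\Sph^2$. We use it to regard $s$ and $\tau$ as functions, and $p$ as a vector field, on $\Sph^2$. Then $\onabla\tau=p/a$, so the hypothesis $|\onabla\tau|\le1/\sqrt2$ is equivalent to $a^2\le2$. Recall that $G=I+\eta\otimes\eta$.

\begin{lemma}\label{lem T}
There is a tangent vector field $U$ on $\Sigma$ such that the function
\[
T:=a\Bigl(\theta-\tfrac18\theta\inner{GU,U}-\tfrac14\inner{PU,GU}-\inner{P\lambda,U}\Bigr)
\]
satisfies $\int_\Sigma T\,d\mu\ge\sqrt{16\pi|\Sigma|}$.
\end{lemma}

\begin{proof}
Let $B:=\onabla p+sI$. By \eqref{eq iota} and \eqref{eq dz},
\[
B=\iota W^{-1}\iota^{-1},\qquad d\sigma=a\det W\,d\mu .
\]
Thus the eigenvalues of $B$ are the affine distances from $\Sigma$ to its focal points. By \eqref{eq structure} and \eqref{eq iota}, we also have $(\onabla s-p)\cdot dz(v)=\inner{\lambda,v}$. In dimension two, $P=(\det W)W^{-1}$. Hence, for any vector field $q=\iota U$,
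\begin{gather*}
\det B\,d\sigma=a\,d\mu,\qquad \tr B\,d\sigma=a\theta\,d\mu,\qquad |q|^2=\inner{GU,U},\\
Bq\cdot q\,d\sigma=a\inner{PU,GU}d\mu,\qquad (\onabla s-p)\cdot q\,d\sigma=a\inner{P\lambda,U}d\mu .
\end{gather*}
In particular $2\int s\,d\sigma=\int\tr B\,d\sigma>0$. Taking $q$ and $\gamma$ from Lemma \ref{lem bochner}, and using $a\ge1$, we obtain
\[
\int_\Sigma T\,d\mu\ge\gamma|\Sigma|+\frac{4\pi}{\gamma}\ge\sqrt{16\pi|\Sigma|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm small}]
By Theorem \ref{thm main} we may assume that $R<1$. We apply Proposition \ref{prop minkowski} with $\alpha=4R$ and $\beta=0$, so that $f=4R/(1+a)$ and $\Gamma=sf$. Define
\[
\mathcal D:=\frac\theta a\left(V^2+|\xi^\top|^2\right)+\Div(f\eta)-4R-(1-R^2)T .
\]
As $4R|\Sigma|+(1-R^2)\sqrt{16\pi|\Sigma|}=8\pi(R+R^3)$, Lemma \ref{lem T} gives
\[
\E(\Sigma)-8\pi(R+R^3)\ge\int_\Sigma\mathcal D\,d\mu .
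\]
We claim that
\begin{equation}\label{eq D}
a\mathcal D\ge\theta R^2a^2\Bigl(\frac{a-1}{a+1}\Bigr)^2 .
\end{equation}
We have $\theta=\tr P$ and $W=\theta I-P$. So, by \eqref{eq minkowski}, both sides of \eqref{eq D} are linear expressions in $P\ge0$. It therefore suffices to verify \eqref{eq D} algebraically for $P=\nu\otimes\nu$, where $\nu$ is a unit vector. Put
\[
h:=\inner{\eta,\nu},\qquad \xi_\nu:=\langle\xi^\top,\nu\rangle,\qquad U_\nu:=\inner{U,\nu},\qquad
Z_1:=\frac{\xi_\nu+sh}{\sqrt{1+h^2}},\qquad Z_2:=\frac{s-h\xi_\nu}{\sqrt{1+h^2}} .
\]
Then $h^2\le a^2-1\le1$ and $Z_1^2+Z_2^2=s^2+\xi_\nu^2$.

We first estimate $T$. Let $\widetilde U:=U+U_\nu\nu$, so that $\langle\widetilde U,\nu\rangle=2U_\nu$. Note that
\[
\inner{G\nu,\nu}\inner{G^{-1}\nu,\nu}=\frac{(1+h^2)(a^2-h^2)}{a^2}\le\frac{(1+a^2)^2}{4a^2}\le\frac98 .
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\inner{GU,U}+2U_\nu\inner{GU,\nu}&=\langle G\widetilde U,\widetilde U\rangle-U_\nu^2\inner{G\nu,\nu}\\
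&\ge U_\nu^2\Bigl(\frac{4}{\inner{G^{-1}\nu,\nu}}-\inner{G\nu,\nu}\Bigr)\ge\frac52(1+h^2)U_\nu^2 .
\end{align*}
Since $a\inner{\lambda,\nu}=\xi_\nu+sh$, it follows that
\[
aT\le a^2-\tfrac5{16}a^2(1+h^2)U_\nu^2-a\sqrt{1+h^2}\,Z_1U_\nu\le a^2+\tfrac45Z_1^2 .
\]

Next let $m:=a-h^2/(1+a)$, which lies in $[1,a]$. Then \eqref{eq minkowski} gives
\[
a\bigl(\Div(f\eta)-4R\bigr)=f(h\xi_\nu-ms)=-f\,\frac{h(m-1)Z_1+(h^2+m)Z_2}{\sqrt{1+h^2}} .
\]
Using $V^2=s^2+a^2$ and minimising over $Z_1$ and $Z_2$, we obtain
\begin{equation}\label{eq D2}
\begin{aligned}
a\mathcal D&\ge R^2a^2+\tfrac15Z_1^2+Z_2^2-f\,\frac{h(m-1)Z_1+(h^2+m)Z_2}{\sqrt{1+h^2}}\\
&\ge R^2a^2-\frac{4R^2}{(1+a)^2}\cdot\frac{5h^2(m-1)^2+(h^2+m)^2}{1+h^2}.
\end{aligned}
\end{equation}
Because $h^2\le a^2-1$, we have $(h^2+m)^2=a^2\bigl(1+\frac{h^2}{1+a}\bigr)^2\le a^2(1+h^2)$. Because $h^2\le1$, we have
\[
\frac{5h^2(m-1)^2}{1+h^2}\le\frac52(a-1)^2\le a^2(a-1).
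\]
So the last fraction in \eqref{eq D2} is at most $a^3$. This proves \eqref{eq D}, and with it the inequality of the theorem.

If equality holds, then $a\equiv1$ by \eqref{eq D}. The first line of \eqref{eq D2} then gives $\mathcal D\ge\theta(s-R)^2$, so $s\equiv R$. As in the proof of Theorem \ref{thm free}, $\Sigma$ is a coordinate slice. The converse follows from the value of $\E$ on coordinate slices computed there.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{The volume-to-area ratio}

\begin{lemma}\label{lem phi}
The function $\varphi$ in \eqref{eq phi} has the following properties.
\begin{enumerate}
\item $nx\varphi(x)+(x^2-1)\varphi'(x)=1$ for all $x>-1$.
\item $x\varphi(x)$ is increasing on $(0,\infty)$, and $x\varphi(x)<\frac1{n-1}$ for all $x>-1$.
\item If $n=2$, then $\varphi(x)=\frac1{1+x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating under the integral sign, the left-hand side of (1) equals
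\[
-\int_0^\infty\frac{\partial}{\partial v}\Bigl((1+xv)(1+2xv+v^2)^{-\frac{n+1}{2}}\Bigr)dv=1 .
\]
For $x>0$, the substitution $w=xv$ gives $x\varphi(x)=\int_0^\infty(1+2w+w^2/x^2)^{-\frac{n+1}{2}}dw$. This increases strictly to $\frac1{n-1}$ as $x\to\infty$, which proves (2). Part (3) is an elementary integral.
\end{proof}

By (1), the derivative of $\varphi(\cosh\delta)\sinh^n\delta$ is $\sinh^{n-1}\delta$. Hence $\varphi(\cosh\delta)\sinh\delta$ is the volume-to-area ratio of a ball of radius $\delta$ in $\mathbb H^n$. Likewise $\varphi(\cos\delta)\sin\delta$ is the ratio in $\Sph^n$. These are the comparison functions of the unweighted Heintze--Karcher inequality in \cite{KPW}.

\subsection{A Bochner-type inequality on \texorpdfstring{$\Sph^2$}{S2}}

\begin{lemma}\label{lem bochner}
Let $p$ be a smooth vector field and $s$ a smooth function on $\Sph^2$ with $\int s\,d\sigma>0$, and let $B:=\onabla p+sI$. Then there are a number $\gamma>0$ and a smooth vector field $q$ such that
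\[
\int_{\Sph^2}\Bigl(\bigl(1-\tfrac18|q|^2\bigr)\tr B-\tfrac14Bq\cdot q-(\onabla s-p)\cdot q\Bigr)d\sigma\ge\gamma\int_{\Sph^2}\det B\,d\sigma+\frac{4\pi}{\gamma}.
\]
\end{lemma}

\begin{proof}
For $\gamma\ge0$ consider the operator
\[
\mathcal L_\gamma:=\overline\Delta-\gamma\,p\cdot\onabla+\gamma s+\tfrac14\gamma^2|p|^2 .
\]
By the Krein--Rutman theorem it has a real eigenvalue $\Lambda(\gamma)$ with a smooth positive eigenfunction $\psi$; see \cite[Section 4]{AMS}. By the maximum principle, $\Lambda(\gamma)$ lies between the minimum and the maximum of $\mathcal L_\gamma\phi/\phi$ for every smooth $\phi>0$. Hence $\Lambda$ is continuous and $\Lambda(0)=0$.

With the Hopf--Cole substitution $\chi:=-2\log\psi$, and with $q:=\gamma p+\onabla\chi$, the eigenvalue equation becomes
\begin{equation}\label{eq chi}
\overline\Delta\chi=2\gamma s-2\Lambda(\gamma)+\tfrac12|q|^2 .
\end{equation}
Integrating gives $4\pi\Lambda(\gamma)\ge\gamma\int s\,d\sigma$. We may therefore fix $\gamma>0$ with $\Lambda(\gamma)=1$.

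Define the symmetric endomorphisms
\[
M:=\onabla^2\chi-\gamma sI=\onabla q-\gamma B,\qquad S:=\bigl(1-\tfrac18|q|^2\bigr)I-\tfrac14q\otimes q .
\]
Then $\tr S=2-\frac12|q|^2$ and $\det S=(1-\frac18|q|^2)(1-\frac38|q|^2)\ge1-\frac12|q|^2$. By \eqref{eq chi}, the symmetric endomorphism $M+\cof S$ is trace-free. Hence
\begin{equation}\label{eq det}
0\ge\det(M+\cof S)=\det M+\tr(SM)+\det S .
\end{equation}

For any vector field $v$ and function $\phi$ on $\Sph^2$, the Bochner formula gives
\[
\int_{\Sph^2}\det(\onabla v+\phi I)\,d\sigma=\int_{\Sph^2}\Bigl(\tfrac12|v|^2-v\cdot\onabla\phi+\phi^2\Bigr)d\sigma .
\]
We apply this to $(v,\phi)=(q-\gamma p,-\gamma s)$ and to $(v,\phi)=(p,s)$, and find
\[
\int_{\Sph^2}\det M\,d\sigma=\int_{\Sph^2}\Bigl(\tfrac12|q|^2+\gamma(\onabla s-p)\cdot q+\gamma^2\det B\Bigr)d\sigma .
\]
Moreover, $\tr(S\onabla q)$ is the divergence of $(1-\frac18|q|^2)q$, so $\int\tr(SM)\,d\sigma=-\gamma\int\tr(SB)\,d\sigma$. Integrating \eqref{eq det} now yields
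\[
\gamma\int_{\Sph^2}\bigl(\tr(SB)-(\onabla s-p)\cdot q\bigr)d\sigma\ge\gamma^2\int_{\Sph^2}\det B\,d\sigma+4\pi .
\]
Dividing by $\gamma$ proves the lemma.
\end{proof}

\end{document}
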